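# NMR relaxation in half-integer spin chains to third order in the marginal coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature staggered spin correlator of a critical half-integer antiferromagnetic chain is obtained in closed form through third order in the marginally irrelevant coupling $g\sim1/\ln(J/T)$. Beyond first order it is not a function of the conformal distance alone. The rates $1/T_1$ and $1/T_{2G}$, previously computed with a relative error of order $g^2$, are found with a relative error of order $g^4$. So is the local spectral function at any fixed $\omega/T$. For the spin-1/2 Heisenberg chain there are no free parameters.

---

Nuclear magnetic resonance in Sr$_2$CuO$_3$ probes the Heisenberg chain at temperatures $T$ far below the exchange constant $J$ [1]. Sachdev [2] showed that the longitudinal and spin-echo rates then behave as $1/T_1\sim\ln^{1/2}(J/T)$ and $1/T_{2G}\sim T^{-1/2}\ln^{1/2}(J/T)$. He also noted that the corrections fall off only as powers of $1/\ln(J/T)$, and therefore matter at every accessible temperature.

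Later work on these corrections has rested on a simple rule: take the ground state correlator, logarithms included, and replace the distance by the chord distance on the thermal cylinder. Starykh, Singh and Sandvik [3] used this as an ansatz. Barzykin and Affleck [4] derived it to first order in the marginal coupling and left its validity at higher orders open. Barzykin [5] then obtained both rates up to relative errors of order $1/\ln^2(J/T)$, which is the best earlier result known to me.

This paper shows that the rule fails at second order, and finds its replacement through third order. I first state the resulting correlator and compute the rates from it. The correlator itself is derived in the last section.

As in Refs. [2,4,5], the framework is renormalized perturbation theory in the continuum. The series are asymptotic and are integrated term by term, and corrections suppressed by powers of $T/J$ are dropped. Only staggered fluctuations are considered. The uniform contribution to $1/T_1$ is smaller by a power of $T$ at fixed $\omega/T$, but it is singular as $\omega\to0$ [6] and must be separated in an experiment.

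Set $\hbar$, $k_B$ and the lattice spacing to unity. The chain is described by the $SU(2)_1$ Wess-Zumino-Witten model with velocity $c$, perturbed by the product of its two currents [7]:

$$
S=S_0-g\int\frac{d^2w}{2\pi}\,O,\qquad O=\mathbf J\cdot\bar{\mathbf J},\qquad \langle O(w)O(0)\rangle_0=\frac{3}{4|w|^4}. \tag{1}
$$

The running coupling at length $r$ is defined by

$$
\frac1g+\frac12\ln g=\ln\frac r{r_0},\qquad \dot g=-g^2-\frac{g^3}2+O(g^4), \tag{2}
$$

where a dot denotes $d/d\ln r$.

Write the staggered part of $\langle S^z_jS^z_0\rangle$ as $(-1)^jG$. At $T=0$, Lukyanov and Terras (Ref. [8], Sec. 5) found

$$
G_0(r)=\frac Dr\,\Phi(r),\qquad \Phi=g^{-1/2}\left[1+a_2g^2+a_3g^3+O(g^4)\right], \tag{3}
$$

$$
a_2=-\frac5{64},\qquad a_3=\frac{13\zeta(3)}{32}-\frac3{64}.
$$

Their formula contains a free scheme constant, which I have set to $3/4$ to remove the term linear in $g$. The numbers $a_2,a_3$ are properties of the theory (1), so only $c$, $D$ and $r_0$ depend on the chain. For the nearest-neighbor spin-1/2 chain [8,9,10],

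$$
c=\frac{\pi J}2,\qquad D=(2\pi)^{-3/2},\qquad \frac1{r_0}=2\sqrt{2\pi}\,e^{\gamma+3/4}, \tag{4}
$$

with $\gamma$ Euler's constant. Equations (2) and (3) give

$$
g^{1/2}\ddot\Phi=-\frac{g^2}4-\frac{g^3}2+O(g^4),\qquad g^{1/2}\dddot\Phi=\frac{3g^3}8+O(g^4), \tag{5}
$$

and higher derivatives are of relative order $g^4$.

At finite temperature let $R=c/2\pi T$. Measure the distance $x$ in units of $R$ and the imaginary time $\tau$ in units of $R/c$, so that $\tau$ has period $2\pi$. With $w=x+i\tau$ and $\rho(w)=|2\sinh(w/2)|$, the chord distance is $R\rho$. The correlator derived below is

$$
G(x,\tau)=G_0(R\rho)\,e^U,\qquad U=\left(\frac{g^2}{16}+\frac{3g^3}{32}\right)x^2+\frac{g^3}4M(x,\tau)+O(g^4), \tag{6}
$$

where $g=g(R\rho)$ and

$$
M(x,\tau)=\frac{|x|^3}6+\sum_{n=1}^\infty\frac{(1+n|x|)\,e^{-n|x|}\cos n\tau-1}{n^3}. \tag{7}
$$

The chord rule corresponds to $U=0$.

In the normalization of Ref. [2], the rates are

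$$
\frac1{T_1}=A_1^2\lim_{\omega\to0}\frac{2T}\omega\int\frac{dk}{2\pi}\,\mathrm{Im}\,\chi_s(k,\omega),\qquad
\frac1{T_{2G}^2}=A_2^4\int\frac{dk}{2\pi}\,\chi_s(k,0)^2 . \tag{8}
$$

Here $\chi_s$ is the staggered susceptibility, and $A_1,A_2$ are the relevant hyperfine couplings at wavevector $\pi$. The on-site subtraction in $T_{2G}^{-2}$ is smaller by a power of $T$ and has been omitted.

Consider $1/T_1$ first. Put $\nu=\omega/2\pi T$, $x=0$ and $\tau=\pi+it$, so that $\rho=2\cosh(t/2)$. We need the beta integral

$$
\int dt\,e^{i\nu t}\rho^{\epsilon-1}=\frac{|\Gamma(\frac{1-\epsilon}2+i\nu)|^2}{\Gamma(1-\epsilon)}, \tag{9}
$$

which equals $\pi/\cosh\pi\nu$ at $\epsilon=0$. Let $\langle\cdots\rangle_\nu$ be the normalized average over $t$ with weight $e^{i\nu t}/\rho$. The fluctuation-dissipation theorem gives

$$
\int\frac{dk}{2\pi}\,\mathrm{Im}\,\chi_s=\frac Rc\sinh(\pi\nu)\int dt\,e^{i\nu t}G(0,\pi+it)=\frac{\pi D}c\tanh(\pi\nu)\,\langle\Phi e^U\rangle_\nu . \tag{10}
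$$

At each order in $g$ the integrand is bounded by a polynomial times $e^{-|t|/2}$, so the integrals converge.

Differentiating the logarithm of (9) gives the cumulants of $\ln\rho$:

$$
\kappa_1=\psi(1)-\mathrm{Re}\,\psi(\tfrac12+i\nu),\qquad
\kappa_2=\frac{\pi^2}{4\cosh^2\pi\nu}-\frac{\pi^2}6,\qquad
\kappa_3=-\frac\Psi4-2\zeta(3), \tag{11}
$$

where $\psi$ is the digamma function and $\Psi=\mathrm{Re}\,\psi''(\frac12+i\nu)$.

It remains to average $M$. For $0<\tau<2\pi$ we have $(1-\cos n\tau)/\rho=\sum_{j=0}^{n-1}\sin[(j+\frac12)\tau]$. Also $\sum_{n>j}n^{-3}=-\frac12\psi''(j+1)$. Hence

$$
\frac{M(0,\tau)}\rho=\frac12\sum_{j=0}^\infty\psi''(j+1)\sin[(j+\tfrac12)\tau]
=\frac14\int_{-\infty}^\infty d\nu\,\psi''(\tfrac12+i\nu)\,\frac{\cosh\nu(\tau-\pi)}{\cosh\pi\nu}. \tag{12}
$$

The second equality follows by closing the contour around the poles $i\nu=j+\frac12$. At $\tau=\pi+it$ this is a Fourier integral, and inverting it gives $\langle M\rangle_\nu=\Psi/2$.

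Now expand $\Phi$ about $\ln\rho=\kappa_1$ and use (5). The coefficient of $g^2$ is $a_2-\kappa_2/8$, and that of $g^3$ is $a_3-\kappa_2/4+\kappa_3/16+\Psi/8$. Thus

$$
\begin{aligned}
\int\frac{dk}{2\pi}\,\mathrm{Im}\,\chi_s=\frac{\pi D}{c\sqrt g}\tanh\frac\omega{2T}\Bigg[1&-\left(\frac5{64}+\frac{\kappa_2}8\right)g^2\\
&+\left(\frac{9\zeta(3)}{32}-\frac3{64}-\frac{\kappa_2}4+\frac{7\Psi}{64}\right)g^3+O(g^4)\Bigg],
\end{aligned} \tag{13}
$$

with $g=g(Re^{\kappa_1})$.

At $\nu=0$ we have $\kappa_1=\ln4$, $\kappa_2=\pi^2/12$ and $\Psi=-14\zeta(3)$. With $g_1=g(4R)$ the longitudinal rate is therefore

$$
\boxed{\;\frac1{T_1}=\frac{\pi DA_1^2}{c\sqrt{g_1}}\left[1-\left(\frac5{64}+\frac{\pi^2}{96}\right)g_1^2-\left(\frac3{64}+\frac{\pi^2}{48}+\frac{5\zeta(3)}4\right)g_1^3+O(g_1^4)\right].\;} \tag{14}
$$

The two coefficients are $-0.181$ and $-1.755$. The factor $e^U$ contributes $-7\zeta(3)/4=-2.104$ to the second, so the chord rule would give it the wrong sign.

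For $1/T_{2G}$ it is easiest to remain in real space. By Parseval's theorem,

$$
\frac1{T_{2G}^2}=A_2^4\,\frac{2RD^2}{c^2}\int_0^\infty dx\left[\int_0^{2\pi}\frac{d\tau}\rho\,\Phi e^U\right]^2 . \tag{15}
$$

Laplace's integral for the Legendre function gives, for $x>0$,

$$
f_\epsilon(x)\equiv\int_0^{2\pi}d\tau\,\rho^{\epsilon-1}=2\pi(2\sinh x)^{(\epsilon-1)/2}P_{(\epsilon-1)/2}(\coth x). \tag{16}
$$

The Legendre factor is even in $\epsilon$. At fixed $x$, with weight $d\tau/\rho$, the mean of $\ln\rho$ is therefore $m=\frac12\ln(2\sinh x)$, and its third cumulant vanishes. Call its variance $v(x)$, and let $\bar M(x)$ be the mean of $M$ with the same weight. By (5) and (6), the square bracket in (15) is

$$
\frac{f_0(x)}{\sqrt h}\left[1+\left(a_2+\frac{x^2-2v}{16}\right)h^2+\left(a_3+\frac{3x^2}{32}-\frac v4+\frac{\bar M}4\right)h^3+O(h^4)\right], \tag{17}
$$

where $h=g(Re^m)$.

Let $\langle\cdots\rangle$ be the normalized average over $x>0$ with weight $f_0^2\,dx$. In terms of $q=e^{-x}$ this weight is $16K(q)^2dq$, where $K$ is the complete elliptic integral of modulus $q$. The extra term of order $h^2$ in (17) averages to zero, because

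$$
\langle x^2\rangle=2\langle v\rangle . \tag{18}
$$

To prove (18), use the standard Fourier transform [11]

$$
\hat f_\epsilon(k)=\pi\,\frac{\Gamma(\frac12+\frac\epsilon2)}{\Gamma(\frac12-\frac\epsilon2)}\prod_\pm\frac{\Gamma(\frac14-\frac\epsilon4\pm\frac{ik}2)}{\Gamma(\frac34+\frac\epsilon4\pm\frac{ik}2)} . \tag{19}
$$

By inspection, $\hat f_\epsilon(k)\hat f_{-\epsilon}(k)=\hat f_0(k+i\epsilon/2)\hat f_0(k-i\epsilon/2)$. Integration over $k$ turns this into $\int dx\,f_\epsilon f_{-\epsilon}=\int dx\,f_0^2\cosh\epsilon x$. The term of order $\epsilon^2$ is (18).

Now define $g_2=g(Re^{\langle m\rangle})$ and $\delta=m-\langle m\rangle$. Equation (2) gives

$$
\langle h^{-1}\rangle=g_2^{-1}-\tfrac14g_2^2\langle\delta^2\rangle+O(g_2^3),\qquad h=g_2-g_2^2\delta+O(g_2^3).
$$

Squaring (17), averaging, and taking the square root yields

$$
\boxed{\;\frac1{T_{2G}}=\frac{DA_2^2\,I}{2\sqrt{cTg_2}}\left[1-\frac5{64}g_2^2+b\,g_2^3+O(g_2^4)\right].\;} \tag{20}
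$$

Here $I^2=(64/\pi)\int_0^1K^2dq=71.27659\ldots$ is the constant of Ref. [2], and

$$
b=a_3-\frac{\langle\delta^2\rangle}8-\frac{\langle x^2\rangle}{32}-\frac{\langle\delta\,(x^2-2v)\rangle}{16}+\frac{\langle\bar M\rangle}4 . \tag{21}
$$

The averages are convergent integrals of explicit functions. The hand quadrature in Table I gives

$$
\begin{gathered}
\langle m\rangle=-0.14005,\qquad\langle\delta^2\rangle=0.9589,\qquad\langle x^2\rangle=1.4424,\\
\langle\delta\,(x^2-2v)\rangle=4.207,\qquad\langle\bar M\rangle=-0.1276,
\end{gathered} \tag{22}
$$

so that $b=-0.018$.

The amplitude $D$ drops out of the ratio of the rates. With $d=\ln4-\langle m\rangle$, Eq. (2) gives

$$
g_1/g_2=1-dg_1-\tfrac12dg_1^2-\tfrac14(d+d^2)g_1^3+O(g_1^4),
$$

and so

$$
\frac{T_{2G}}{T_1}=\frac{A_1^2}{A_2^2}\,\frac{2\pi}I\sqrt{\frac Tc}\,\left[1+0.7632\,g_1+1.152\,g_1^2+0.89\,g_1^3+O(g_1^4)\right]. \tag{23}
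$$

For the spin-1/2 Heisenberg chain, (4) fixes both couplings:

$$
\frac1{g_i}+\frac12\ln g_i=\ln\frac{\Lambda_i}T,\qquad \Lambda_1=2\sqrt{2\pi}\,e^{\gamma+3/4}J=18.90\,J,\qquad\Lambda_2=4.108\,J . \tag{24}
$$

At $T=J/10$, for example, $g_1=0.163$, and the three corrections in (23) are 12.4%, 3.0% and 0.4%.

The leading terms of (14) and (20) are those of Ref. [2], and the coefficient 0.7632 in (23) agrees with Barzykin's [5]. His scales, $24.27J$ and $5.27J$, exceed those in (24) by a factor $e^{1/4}$, which changes each rate by a relative amount $g/8$. They are the values implied by the ground state correlator of Ref. [9] before its correction in Ref. [8]. The first check below confirms the corrected scale.

### Corrections to the chord rule

We now derive (6). Let $cX(r)/r$ be the gap to the lowest triplet on a ring of circumference $2\pi r$. The result of this section is that, through third order, $U$ is determined by this gap:

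$$
U=-\int\frac{d^2\zeta}{2\pi}\,\big[X(r_T(\zeta))-X(r_P(\zeta))\big]+O(g^4). \tag{25}
$$

The integral runs over the cylinder $\zeta=\xi+i\theta$, $0\le\theta<2\pi$, and

$$
r_T(\zeta)=\frac{R\,\rho(w)}{\rho(\zeta+w/2)\,\rho(\zeta-w/2)},\qquad r_P(\zeta)=\frac{R\,\rho(w)}{\rho(\zeta)^2}. \tag{26}
$$

The argument combines radial quantization [12] with the local renormalization group [13]. Position-dependent couplings on the cylinder were used for related purposes in Ref. [14].

Place the two spins at $y=\pm w/2$ on the thermal cylinder, and introduce $\zeta$ by

$$
e^y=\frac{\sinh[(\zeta+w/2)/2]}{\sinh[(\zeta-w/2)/2]} .
$$

This is a Möbius map between $e^y$ and $e^\zeta$ which sends the spins to $\xi=\pm\infty$. Differentiation shows that the metric $R^2|dy|^2$ becomes $r_T^2|d\zeta|^2$. For two spins a distance $R\rho(w)$ apart on the plane, the map $y=\frac12\rho(w)\coth(\zeta/2)$ similarly gives the metric $r_P^2|d\zeta|^2$.

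Thus $G$ and $G_0(R\rho)$ are the same correlator in two conformally related metrics. These metrics coincide at the spins, since $\ln(r_T/r_P)=O(e^{-|\xi|})$.

The local renormalization group states that the theory (1) with metric $r(\zeta)^2|d\zeta|^2$ is equivalent to the theory with metric $|d\zeta|^2$ and coupling $g(r(\zeta))$, up to two kinds of factors. The first is the c-number anomaly, which cancels in normalized correlators. The second is a rescaling of each spin by a function of the metric at its position, which cancels in $G/G_0$.

No further operator is generated. A term with gradients of $r$ would have to multiply an operator of dimension less than 2 that is invariant under spin rotations and lattice translations. The identity is the only such operator.

Now interpolate between the metrics with $r_s=r_T^s\,r_P^{1-s}$, and write $g_s(\zeta)=g(r_s(\zeta))$. To all orders,

$$
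\frac{d\ln G_s}{ds}=\int\frac{d^2\zeta}{2\pi}\,\frac{\partial g_s(\zeta)}{\partial s}\,\Delta_s(\zeta), \tag{27}
$$

where $\Delta_s$ is the normalized expectation value of $O(\zeta)$ with the two spins inserted, minus its value without them.

The factor $\partial_sg_s=\dot g_s\ln(r_T/r_P)$ is of order $g^2$ and decays exponentially in $|\xi|$. We therefore need $\Delta_s$ only through order $g$.

The coupling $g_s(\zeta)$ differs from the constant $g=g(R\rho)$ by $-g^2\ln(r_s/R\rho)+O(g^3)$. This changes $\Delta_s$ by $g^2$ times an integral of that logarithm against renormalized connected correlators $\langle OO\rangle$. The integral converges. The connected correlators decay exponentially along the cylinder, because the vacuum and the triplet are each the lowest state with their quantum numbers in a discrete spectrum. The logarithm grows only linearly in $|\xi|$ and has only integrable singularities.

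Through order $g$, then, $\Delta_s$ may be evaluated with a uniform coupling. The spins at $\xi=\pm\infty$ project onto the lowest triplet of the ring, and the Hellmann-Feynman theorem gives $\Delta_s=-dX/dg+O(g^2)$. The integrand of (27) is consequently $-\partial_sX(r_s)+O(g^4)$. Integration over $s$ from 0 to 1 establishes (25).

To evaluate (25) we need $X$ only through second order. Equation (4.8) of Ref. [9] gives $X=\frac12-\frac14\tilde g+\frac14\tilde g^2+O(\tilde g^3)$. In the present notation its coupling is $\tilde g=g(e^{-3/2}r)=g+\frac32g^2+O(g^3)$. Hence

$$
X=\frac12-\frac g4-\frac{g^2}8+O(g^3),\qquad \dot X=\frac{g^2}4+\frac{3g^3}8+O(g^4),\qquad\ddot X=-\frac{g^3}2+O(g^4), \tag{28}
$$

and higher derivatives are $O(g^4)$.

Set $u_{T,P}=\ln(r_{T,P}/R\rho)$ and expand (25) about $r=R\rho$:

$$
U=-\dot X\int\frac{d^2\zeta}{2\pi}(u_T-u_P)-\frac{\ddot X}2\int\frac{d^2\zeta}{2\pi}(u_T^2-u_P^2)+O(g^4). \tag{29}
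$$

Both integrals follow from the Fourier series

$$
\ln\rho(\zeta)=\frac{|\xi|}2-\sum_{n=1}^\infty\frac{e^{-n|\xi|}\cos n\theta}n .
$$

The angular averages of $u_T$ and $u_P$ are $-\max(|\xi|,|x|/2)$ and $-|\xi|$. They give $-x^2/4$ for the first integral and contribute $|x|^3/6$ to the second. The $n$th harmonic contributes to the second integral

$$
\frac1{n^2}\int d\xi\left[e^{-n|\xi|-n|\xi-x|}\cos n\tau-e^{-2n|\xi|}\right]=\frac{(1+n|x|)e^{-n|x|}\cos n\tau-1}{n^3}.
$$

The second integral is therefore $M$, and

$$
U=\tfrac14\dot Xx^2-\tfrac12\ddot XM+O(g^4). \tag{30}
$$

Inserting (28) gives (6).

The result can be checked at both long and short distances. At large $|x|$ the spatial transfer matrix requires a pure exponential decay, with rate $X(R)$. Define $Y=-\frac12\,d\ln G_0/d\ln r$. Equation (3) gives $Y=\frac12-\frac g4-\frac{g^2}8+O(g^3)$, in agreement with (28). With the uncorrected scale of Ref. [9] the terms of order $g^2$ would disagree. Using $\ln\rho\simeq|x|/2$ and expanding about $r=R$, we find

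$$
\ln G=\text{const}-Y|x|+\frac{\dot X-\dot Y}4\,x^2+\left(\frac{\ddot X}8-\frac{\ddot X}{12}-\frac{\ddot Y}{24}\right)|x|^3+O(g^4).
$$

The terms in $x^2$ and $|x|^3$ cancel, as they must. The chord rule alone would leave both.

At small $w$ we have $M=\frac12|w|^2\ln|w|+O(|w|^2)$. In terms of $g=g(R)$, the leading rotationally invariant part of $U$ is then

$$
\frac{g^2|w|^2}{32}\left[1+2g\ln|w|+O(g)\right]. \tag{31}
$$

This must be the contribution of $O$ to the operator product of the two spins. The operator product coefficient is the triplet matrix element $\frac14$ divided by the norm $\frac34$ in (1), that is, $\frac13$. The known free energy [9] is $\ln Z=\frac1{12}(1+\frac38g^3+\cdots)$ per length $R$, which gives $\langle O\rangle=3g^2/32$. The product is $g^2/32$, as in (31), and the logarithm reproduces the scaling dimension $2+2g$ of $O$. The free energy was not used in deriving (6), so this is an independent test.

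Finally, interchanging space and time in (6) answers the question left open in Ref. [4]. On a finite ring at $T=0$, the equal-time staggered correlator at angular separation $\theta$ obeys the chord rule through order $g^2$. It violates the rule at third order, by the relative amount $\frac14g^3\sum_{n\ge1}(\cos n\theta-1)/n^3$.

**Table I.** Trapezoidal rule for (22) in the variable $\ln z$, where $z=K(\sqrt{1-q^2})/K(q)$. The nodes $z=2^{j/2}$ follow from $z=1$ and $z=\sqrt2$ by Landen transformations. The normalized weights are $p\propto zq(1-q^2)K^4$. The variance is $v=2\sum_{n\ \mathrm{odd}}[n\sinh(\pi nz/2)]^{-2}$, from Legendre's equation at order $\epsilon^2$. The mean $\bar M$ is (7) with $\cos n\tau$ replaced by the ratio of Legendre functions $Q_{n-1/2}(\cosh x)/Q_{-1/2}(\cosh x)$. The same rule gives $I^2=71.27659$ and $2\langle v\rangle=1.4424$, in agreement with Ref. [2] and Eq. (18).

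| $j$ | $p$ | $x$ | $m$ | $v$ | $\bar M$ |
|---:|---:|---:|---:|---:|---:|
| −5 | 0.000021 | 0.0000 | −7.4995 | 25.564 | −0.1461 |
| −4 | 0.001371 | 0.0000 | −4.8969 | 12.433 | −0.2066 |
| −3 | 0.019229 | 0.0011 | −3.0566 | 5.8926 | −0.2922 |
| −2 | 0.091768 | 0.0149 | −1.7553 | 2.6587 | −0.4133 |
| −1 | 0.204241 | 0.0941 | −0.8343 | 1.0927 | −0.5841 |
| 0 | 0.263465 | 0.3466 | −0.1733 | 0.3777 | −0.8029 |
| 1 | 0.224397 | 0.8814 | 0.3466 | 0.0964 | −0.9186 |
| 2 | 0.131732 | 1.7627 | 0.8664 | 0.0150 | −0.2482 |
| 3 | 0.051060 | 3.0571 | 1.5275 | 0.0011 | 3.5645 |
| 4 | 0.011471 | 4.8969 | 2.4484 | 0.0000 | 18.369 |
| 5 | 0.001202 | 7.4995 | 3.7497 | 0.0000 | 69.096 |
| 6 | 0.0000428 | 11.180 | 5.5900 | 0.0000 | 231.7 |
| 7 | 0.00000033 | 16.385 | 8.1926 | 0.0000 | 732.0 |

### References

1. M. Takigawa *et al.*, Phys. Rev. Lett. **76**, 4612 (1996); Phys. Rev. B **56**, 13681 (1997).
2. S. Sachdev, Phys. Rev. B **50**, 13006 (1994).
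3. O. A. Starykh, R. R. P. Singh and A. W. Sandvik, Phys. Rev. Lett. **78**, 539 (1997).
4. V. Barzykin and I. Affleck, J. Phys. A **32**, 867 (1999).
5. V. Barzykin, J. Phys.: Condens. Matter **12**, 2053 (2000); Phys. Rev. B **63**, 140412 (2001), cond-mat/0011453.
6. J. Sirker, R. G. Pereira and I. Affleck, Phys. Rev. Lett. **103**, 216602 (2009).
7. I. Affleck, D. Gepner, H. J. Schulz and T. Ziman, J. Phys. A **22**, 511 (1989).
8. S. Lukyanov and V. Terras, Nucl. Phys. B **654**, 323 (2003), hep-th/0206093.
9. S. Lukyanov, Nucl. Phys. B **522**, 533 (1998), cond-mat/9712314.
10. I. Affleck, J. Phys. A **31**, 4573 (1998).
11. H. J. Schulz, Phys. Rev. B **34**, 6372 (1986).
12. J. L. Cardy, J. Phys. A **17**, L385 (1984); **19**, L1093 (1986).
13. H. Osborn, Nucl. Phys. B **363**, 486 (1991).
14. D. Berenstein and A. Miller, arXiv:1607.01922.
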